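\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title[Ueno--Campana's threefold]{Unirationality and rationality of
Ueno--Campana's threefold from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the unirationality of Ueno--Campana's threefold, a theorem of
Catanese, Oguiso and Truong, from the factorization of a difference of two
squares. No equation for the threefold is needed. Combined with an isogeny of
degree $2$, the same identity gives Colliot-Th\'el\`ene's theorem that the
threefold is rational, without conic bundles or Brauer groups.
\end{abstract}

\maketitle

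\section{Introduction}

Fix a field $k$ in which $2\neq 0$ and $-1$ has a square root $\sqrt{-1}$. All
varieties and maps are defined over $k$. Denote by $C$ the elliptic curve
$y^2=x(x^2-1)$, and by $g$ the automorphism
$$g(x,y)=(-x,\sqrt{-1}\,y),$$
which we also let act diagonally on $Z:=C\times C\times C$. Blowing up the
singular points of $Z/\langle g\rangle$ gives {\it Ueno--Campana's threefold}
$X$. Only its function field will matter here:
$$k(X)=k(Z)^g .$$

The question whether $X$ is unirational, or even rational, goes back to Ueno
\cite{Ue75} and Campana \cite{Ca11}; the latter proved rational connectedness
over $\CC$. Catanese, Oguiso and Truong \cite{COT14} obtained the following
result, and our purpose is to give it a short proof.

\begin{theorem}\label{main1}
There is a dominant rational map $\PP^3\dashrightarrow X$ over $k$. In other
words, $X$ is unirational over $k$.
\end{theorem}

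The proof in \cite{COT14} finds seven generators of $k(X)$, reduces them to
four, determines their relation, views the resulting hypersurface as a conic
bundle, and produces a section after a base change. Starting from that conic
bundle, Colliot-Th\'el\`ene \cite{CT15} computed residues in the Brauer group
of $k(\PP^2)$ and proved more:

\begin{theorem}\label{main2}
$X$ is rational over $k$.
\end{theorem}

Another approach to rationality over $\CC$, resting on curve counts found by
computer experiment, was proposed by Mellit \cite{Me17}.

Our method is to replace $\langle g\rangle$ by a larger group whose invariants
are easier to find. On a quartic curve $v^2=u^4+c$ the group
$\mu_4\times\mu_2$ rescales the two coordinates independently. One identity
shows that its field of invariants on the cube of the curve has three
generators (Lemma \ref{key}). The substitution $(x,y)=(u^2,uv)$ puts $k(X)$
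inside this field, and that is the whole proof of Theorem \ref{main1}. We never
compute generators or equations for $k(X)$. In Section 3 we show that enlarging
the group loses nothing: the extra involution can be taken to be a translation
$\tau$ of $Z$, and $Z/\langle\tau\rangle$ is $g$-equivariantly isomorphic to
$Z$. This gives Theorem \ref{main2}.

Lemma \ref{key} is modelled on the work of Oguiso and Truong
\cite[Section 2]{OT15}, who treated $\mu_3\times\mu_2$ acting on the cube of
$v^2=u^3-1$, both by a conic bundle and by a linear elimination (see also
\cite[Section 2]{COV15}). Our generators $s,t$ are the analogues of theirs,
while a different third generator makes the elimination unnecessary. The
formulas relating $C$ to quartic curves are the classical ones of descent by
$2$-isogeny \cite[Chapter X]{Si09}, and a quartic model is also used in
\cite{Me17}. The cover of $X$ reached in Section 2 is birationally the one
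found in \cite{COT14}; see Remark \ref{compare}. The use of the translation
$\tau$ is, to our knowledge, new.

\section{Proof of Theorem (\ref{main1})}

Let $c\in k^\times$. The curve $D_c: v^2=u^4+c$ is geometrically integral,
because $u^4+c$ has simple roots. The function field of
$D_c\times D_c\times D_c$ is
$$F_c=k(u_1,u_2,u_3,v_1,v_2,v_3),\qquad v_j^2=u_j^4+c .$$
The group $G:=\mu_4\times\mu_2\subset k^\times\times k^\times$ has order $8$
and acts faithfully on $F_c$, the element $(\zeta,\epsilon)$ sending each
$(u_j,v_j)$ to $(\zeta u_j,\epsilon v_j)$. The $v_j$ are nonconstant functions
on different factors, so their pairwise sums are nonzero. Put
$$r:=\frac{u_1^4}{(v_1+v_2)(v_1+v_3)},\qquad s:=\frac{u_2}{u_1},\qquad
t:=\frac{u_3}{u_1}.$$

\begin{lemma}\label{key}
$F_c^G=k(r,s,t)$, and $r,s,t$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Clearly $L:=k(r,s,t)$ is contained in $F_c^G$. From
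$u_j^4-u_1^4=(v_j-v_1)(v_j+v_1)$ we get
\begin{equation}\tag{I}
1+r(s^4-1)=\frac{v_2+v_3}{v_1+v_3},\qquad
1+r(t^4-1)=\frac{v_2+v_3}{v_1+v_2}.
\end{equation}
So $v_1+v_2$, $v_1+v_3$, $v_2+v_3$ span a one-dimensional vector space over
$L$. As $2\neq0$, this space contains $v_1,v_2,v_3$. Hence $v_2,v_3\in Lv_1$,
and $F_c=L(u_1,v_1)$.

The definition of $r$ now gives $u_1^4\in Lv_1^2$, so that
$c=v_1^2-u_1^4\in Lv_1^2$. Since $c\neq0$, it follows that $v_1^2\in L$, and
then $u_1^4\in L$. Therefore
$$[F_c:L]\le 4\cdot 2=|G|=[F_c:F_c^G],$$
which forces $L=F_c^G$. Finally, $L$ has transcendence degree $3$, as $F_c$
does, so its three generators are algebraically independent.
\end{proof}

In terms of fields, Theorem \ref{main1} is the following statement.

\begin{corollary}\label{unirational}
$k(X)$ embeds over $k$ into $k(r,s,t)\simeq k(\PP^3)$.
\end{corollary}

\begin{proof}
Take $c=-1$. The formula $(x,y)=(u^2,uv)$ defines a nonconstant map
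$D_{-1}\to C$, since $(uv)^2=u^2(u^4-1)$. Applying it to each factor gives an
inclusion $k(Z)\subset F_{-1}$. The generators $(\sqrt{-1},1)$ and $(1,-1)$ of
$G$ act on this subfield as $g$ and $g^2$. Hence
$$k(X)=k(Z)^g\subset F_{-1}^G=k(r,s,t),$$
as required.
\end{proof}

\begin{remark}\label{compare}
Let $x_j,y_j$ be the coordinates on the $j$-th factor of $Z$. Under the
inclusion above, $s^2=x_2/x_1$ and $t^2=x_3/x_1$. The field $k(X)(s,t)$
contains $v_2/v_1=y_2/(sy_1)$, $v_3/v_1=y_3/(ty_1)$ and $u_1^4=x_1^2$, hence
also $r$. Thus $k(r,s,t)$ is the function field of the base-changed conic
bundle $Q$ of \cite{COT14}.
\end{remark}

\section{Proof of Theorem (\ref{main2})}

From Section 2 we use only Lemma \ref{key}. Take the point at infinity $O$ as
the origin of $C$. The geometric fixed points of $g$ on $C$ are $O$ and the
point $T:=(0,0)$ of order $2$. In particular, $g$ respects the group law. Let
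$\tau$ be the translation of $Z$ by $(T,T,T)$.

\begin{lemma}\label{isogeny}
$k(X)\simeq k(Z)^{\langle g,\tau\rangle}$ over $k$.
\end{lemma}

\begin{proof}
The isogeny $1-g$ of $C$ multiplies $dx/y$ by $1-\sqrt{-1}\neq0$, so it is
separable. The degree of a separable isogeny is the number of geometric points
in its kernel \cite[III.4.10]{Si09}. Here the kernel is $\{O,T\}$, so the
degree is $2$. Define $\Phi:Z\to Z$ by
\begin{equation}\tag{II}
\Phi(P_1,P_2,P_3):=(P_1-gP_1,\ P_2-P_1,\ P_3-P_1).
\end{equation}
This is an automorphism of $Z$ followed by
$(1-g)\times{\rm id}\times{\rm id}$, so it also has degree $2$. Since
$\Phi\circ\tau=\Phi$, the pullback $\Phi^*$ is therefore an isomorphism from
$k(Z)$ onto $k(Z)^\tau$. Since $\Phi\circ g=g\circ\Phi$, it carries $k(Z)^g$
onto $k(Z)^{\langle g,\tau\rangle}$.
\end{proof}

\begin{lemma}\label{quartic}
$k(Z)^{\langle g,\tau\rangle}\simeq F_4^G$ over $k$.
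\end{lemma}

\begin{proof}
On $C$ set $u:=y/x$ and $v:=x+1/x$. Then $u^2=x-1/x$, whence
$$v^2=u^4+4,\qquad x=(u^2+v)/2,\qquad y=ux .$$
These formulas identify $k(C)$ with $k(D_4)$, and so $k(Z)$ with $F_4$. The
chord construction gives $(x,y)+T=(-1/x,\ y/x^2)$. Consequently
$$g^*(u_j,v_j)=(-\sqrt{-1}\,u_j,\,-v_j),\qquad
\tau^*(u_j,v_j)=(-u_j,\,-v_j),$$
and the elements $(-\sqrt{-1},-1)$ and $(-1,-1)$ generate $G$.
\end{proof}

By Lemmas \ref{isogeny}, \ref{quartic} and \ref{key}, the field
$k(X)\simeq F_4^G=k(r,s,t)$ is purely transcendental over $k$. This proves
Theorem \ref{main2}.

\end{document}
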